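\documentclass[12pt]{iopart}
\usepackage{amsfonts,amssymb}
\eqnobysec

\begin{document}
\title{A Short Derivation of the Trace Formulae for Discrete Laplacians on Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oren, Godel and Smilansky expressed the spectral density of a $d$-regular graph through its periodic walks, with a free parameter $w$ which sets the weight of a back-scatter. Their derivation rests on Bartholdi's determinant identity. We prove the whole family of formulae, including the finite size correction, without that identity and without finding the spectrum of any edge matrix. Two cancellation rules show that products of the edge connectivity and edge reversal matrices have the same traces as products of $2\times 2$ matrices, summed over the eigenvalues of the graph. The only exceptions are the pure powers of the reversal, and these account for the Kesten-McKay density. The argument applies also to magnetic graphs and to multigraphs.
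\end{abstract}

\section{Introduction and preliminaries}\label{sec:intro}

Regular graphs are among the simplest systems in which a spectrum can be compared with periodic orbits. They serve as tight-binding models in physics, as expanders in computer science, and as discrete counterparts of hyperbolic surfaces in number theory. Since the numerical work of Jakobson \emph{et al.} \cite{JMRR} on their level spacings, they have also been a testing ground for Quantum Chaos. The comparison between eigenvalues and orbits is made by a trace formula, which on a graph is exact.

Oren, Godel and Smilansky \cite{OGS} found that one graph carries a continuum of such formulae. A periodic walk may be given a factor $1-w$ for each of its back-scatters, provided that the smooth part of the density is adjusted accordingly. At $w=1$ the walks with back-scatter drop out, and the smooth part becomes the density of Kesten \cite{Kesten} and McKay \cite{McKay}.

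The aim of this paper is to give a simpler proof of their result. It is based on two remarks: reversing an edge twice does nothing, and there are $d$ ways to leave a vertex and come straight back. Together with the cyclic invariance of the trace, these reduce the problem to $2\times2$ matrices. We first fix the notation, state the result, and recall how it has been proved so far.

\subsection{Definitions}

Unless otherwise stated, $\mathcal{G}$ is a simple $d$-regular graph, $d\ge3$, with $V$ vertices and $E=dV/2$ edges. Its Laplacian is $dI-A$, where $A$ is the \emph{adjacency matrix}, so we work with the eigenvalues $d=\mu_0\ge\mu_1\ge\cdots\ge\mu_{V-1}$ of $A$. The \emph{spectral density} is
\begin{equation}
\rho(\mu)=\frac1V\sum_{k=1}^{V-1}\delta(\mu-\mu_k)\ .
\end{equation}
The trivial eigenvalue $\mu_0$ is left out, since it lies outside the interval on which the trace formula describes the spectrum.

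Each edge gives two \emph{directed edges}. A directed edge $e$ has an origin $o(e)$, a terminus $\tau(e)$ and a reverse $\hat e\ne e$. We use the $2E\times2E$ matrices
\begin{equation}
B_{e,e'}=\delta_{\tau(e),o(e')}\ ,\qquad J_{e,e'}=\delta_{\hat e,e'}\ ,\qquad Y(w)=B-wJ\ .
\end{equation}
A \emph{$t$-periodic walk} is a sequence $(e_1,\ldots,e_t)$ with $\tau(e_i)=o(e_{i+1})$, the indices being taken modulo $t$. It has a \emph{back-scatter} at $i$ if $e_{i+1}=\hat e_i$, and it is an \emph{nb-walk} if it has none. Thus $\tr Y^t(w)$ counts the $t$-periodic walks, a walk with $g$ back-scatters having the weight $(1-w)^g$.

For $0<w<d/2$ we put
\begin{equation}
\fl q=w(d-w)\ ,\qquad \mathcal{I}_w=[-2\sqrt q,2\sqrt q]\ ,\qquad
y_t=\frac{\tr Y^t(w)-(d-w)^t}{V q^{t/2}}\ .
\label{eq:yt}
\end{equation}
Points of $\mathcal{I}_w$ are written as $\mu=2\sqrt q\cos\phi$ with $0\le\phi\le\pi$. Finally, $C_t(\mu)=T_t(\mu/(2\sqrt q))$ is the rescaled Chebyshev polynomial of the first kind. It equals $\cos t\phi$ on $\mathcal{I}_w$, and for every $\mu$ it is given by
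\begin{equation}
2q^{t/2}C_t(\mu)=z_+^t+z_-^t\ ,
\label{eq:cheb}
\end{equation}
where $z_\pm$ are the roots of $z^2-\mu z+q$.

\subsection{Background}

The trace formula of \cite{OGS} is
\begin{equation}
\rho(\mu)=\rho^{smooth}(\mu;w)+\rho^{osc}(\mu;w)+\frac1V\rho^{corr}(\mu;w)\ ,
\label{eq:main}
\end{equation}
with the three parts supported on $\mathcal{I}_w$ and given there by
\begin{eqnarray}
\fl \rho^{smooth}(\mu;w)=\frac{d}{2\pi\sqrt{4q-\mu^2}}
\left(1-\frac{(d-2w)(d-2)}{d^2-\mu^2}+\frac{(w-1)^2(\mu^2-2q)}{q^2}\right),
\label{eq:smooth}\\
\fl \rho^{osc}(\mu;w)=\frac{1}{\pi\sqrt{4q-\mu^2}}\sum_{t=3}^\infty y_t\,C_t(\mu)\ ,
\label{eq:osc}\\
\fl \rho^{corr}(\mu;w)=\frac{-1}{2\pi\sqrt{4q-\mu^2}}
\left(1+\frac\mu w+\frac{\mu^2-2q}{w^2}+\frac{d-2w}{d-\mu}\right).
\label{eq:corr}
\end{eqnarray}
As usual, this means that both sides give the same integral against a test function $f$, the series being integrated term by term. We shall prove it in the following form.

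\medskip
\noindent\textbf{Theorem.} \emph{Let $0<w<d/2$.}
\begin{itemize}
\item[(i)] \emph{If $\mu_1,\ldots,\mu_{V-1}$ lie in $\mathcal{I}_w$, then (\ref{eq:main}) holds for every twice continuously differentiable $f$ on $\mathcal{I}_w$, and the integrated series converges absolutely.}
\item[(ii)] \emph{With no assumption on the spectrum, (\ref{eq:main}) holds for every polynomial $f$.}
\end{itemize}
\medskip

The setting of \cite{OGS} is that of (i), with $\mathcal{G}$ connected and not bipartite, and with $1\le w\le(d-1)/2$. Every connected non-bipartite graph satisfies the assumption of (i) once $w$ is close enough to $d/2$. For $w=1$, trace formulae of this kind go back to Ahumada \cite{Ahumada}, and (\ref{eq:main}) is a form of the formula of Mn\"ev \cite{Mnev}.

The work in any proof is to express $\tr Y^t(w)$ through the $\mu_k$. Three methods have been in use.

The first passes through the determinant identity of Ihara \cite{Ihara}, Bass \cite{Bass} and Bartholdi \cite{Bartholdi}, and extracts the spectrum of $Y(w)$ from it. This is the method of \cite{OGS}, where the identity is proved, following Mizuno and Sato \cite{MS}, by multiplying two block matrices of order $2E+V$. The shortest proof of the identity known to us factors $B$ into incidence matrices and applies the rule $\det(I-XZ)=\det(I-ZX)$. It is given by Kempton \cite{Kempton}, and recently with edge weights by Furuta and Matsuura \cite{FM}. These authors take $w=1$, but a general $w$ causes no difficulty.

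The second method splits the space of directed edges into invariant subspaces of dimension one or two. It originates in Hashimoto's use of the representations of a Hecke algebra with two generators \cite{Hashimoto}. An explicit block decomposition of $Y(1)$ is given by Lubetzky and Peres \cite{LP}, and the general phenomenon behind it is the structure of a pair of projections \cite{Halmos}. The third method, written for $w=1$, solves a recursion for the open nb-walks and then removes the walks with tails by a second counting argument. See Rangarajan \cite{Rangarajan} and Gong, Li and Liu \cite{GLL}.

Our argument is closest to the second method, and our $2\times2$ matrices are its generic blocks in a suitable basis. The difference is that we never locate them inside $Y(w)$, and only compare traces, one product at a time. We have not found this proof in the literature. The expansion of $(B-wJ)^t$ which it uses amounts to inclusion-exclusion over back-scatters, a device already employed by Bartholdi \cite{Bartholdi}. The final passage from traces to the density is the Chebyshev expansion of \cite{OGS}, arranged here for test functions.

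Section \ref{sec:tf} contains the complete proof, followed by the case $w=1$ and by the magnetic and multigraph versions. In section \ref{sec:unitary} the Bartholdi identity for regular graphs and the secular equation for the unitary evolution are obtained as consequences. Section \ref{sec:discussion} compares the proof with the earlier ones.

\section{The continuous family of trace formulae}\label{sec:tf}

The graph enters through four relations:
\begin{equation}
\fl J^2=I\ ,\qquad BJB=dB\ ,\qquad \tr BJ=dV\ ,\qquad \tr B^m=\sum_{k=0}^{V-1}\mu_k^m\quad(m\ge1)\ .
\label{eq:big}
\end{equation}
The first is clear. For the second, $(BJB)_{e,e'}=\sum_hB_{e,h}B_{\hat h,e'}$ counts the directed edges $h$ with $\tau(e)=o(h)=o(e')$, and there are $dB_{e,e'}$ of them. The third holds because $(BJ)_{e,e}=B_{e,\hat e}=1$. The fourth holds because $\tr B^m$ and $\tr A^m$ both count the $m$-periodic walks.

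Now take, for each eigenvalue $\mu_k$, the matrices
\begin{equation}
b_k=\left(\begin{array}{cc}\mu_k&d\\0&0\end{array}\right),\qquad
j=\left(\begin{array}{cc}0&1\\1&0\end{array}\right).
\end{equation}
They satisfy
\begin{equation}
\fl j^2=I\ ,\qquad b_kjb_k=db_k\ ,\qquad \tr b_kj=d\ ,\qquad \tr b_k^m=\mu_k^m\quad(m\ge1)\ .
\label{eq:small}
\end{equation}

Let $W$ be any word in the letters $B$ and $J$ which contains at least one $B$, and let $W_k$ be the same word in $b_k$ and $j$. Under the trace we may arrange the letters on a circle. Cancel all adjacent pairs $JJ$. As long as a $J$ and at least two $B$'s remain, that $J$ stands between two distinct $B$'s, and we replace $BJB$ by $dB$. We end with $d^aB^m$ or with $d^aBJ$, for some $a\ge0$ and $m\ge1$. The same moves take $W_k$ to $d^ab_k^m$ or to $d^ab_kj$, respectively. In both cases, (\ref{eq:big}) and (\ref{eq:small}) give
\begin{equation}
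\tr W=\sum_{k=0}^{V-1}\tr W_k\ .
\label{eq:word}
\end{equation}

Expand $(B-wJ)^t$ and $(b_k-wj)^t$ into words. By (\ref{eq:word}), all the terms match except $(-wJ)^t$. For this term, $\tr J^t-V\tr j^t$ equals $(d-2)V$ when $t$ is even and $0$ when $t$ is odd. Hence, for all $t\ge0$ and all complex $w$,
\begin{equation}
\fl \tr Y^t(w)=\sum_{k=0}^{V-1}\tr\left(\begin{array}{cc}\mu_k&d-w\\-w&0\end{array}\right)^{t}
+\frac{(d-2)V}{2}\left(w^t+(-w)^t\right).
\label{eq:key}
\end{equation}
The eigenvalues of the $k$th matrix are the roots of $z^2-\mu_kz+w(d-w)$. For $k=0$ they are $d-w$ and $w$. Now let $0<w<d/2$ and put $r=w/\sqrt q<1$. By (\ref{eq:yt}) and (\ref{eq:cheb}), equation (\ref{eq:key}) becomes
\begin{equation}
y_t=\frac2V\sum_{k=1}^{V-1}C_t(\mu_k)+\frac{d-2}{2}\left(r^t+(-r)^t\right)+\frac{r^t}{V}\ .
\label{eq:moments}
\end{equation}

It remains to read (\ref{eq:moments}) as a statement about Fourier coefficients. Since $(d-w)r=\sqrt q$ and $(d-w)r^2=w$, the geometric series gives
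\begin{equation}
1+2\sum_{t=1}^\infty(\pm r)^t\cos t\phi=\frac{1-r^2}{1\mp2r\cos\phi+r^2}=\frac{d-2w}{d\mp\mu}\ .
\end{equation}
The terms of (\ref{eq:moments}) which contain $r$ therefore add up to $\frac1\pi\int_0^\pi K\cos t\phi\,{\rm d}\phi$, where
\begin{equation}
K(\mu)=\frac{d(d-2)(d-2w)}{d^2-\mu^2}+\frac1V\,\frac{d-2w}{d-\mu}\ .
\label{eq:K}
\end{equation}
By the orthogonality of the cosines, (\ref{eq:moments}) with $t=n$, divided by two, is exactly the case $f=C_n$ of
\begin{equation}
\fl \frac1V\sum_{k=1}^{V-1}f(\mu_k)=\frac1{2\pi}\int_0^\pi\left(y_0-K(\mu)\right)f(\mu)\,{\rm d}\phi
+\frac1\pi\sum_{t=1}^\infty y_t\int_0^\pi C_t(\mu)f(\mu)\,{\rm d}\phi\ .
\label{eq:tested}
\end{equation}
So (\ref{eq:tested}) holds for all polynomials. In case (i) of the theorem, $f(2\sqrt q\cos\phi)$ is an even, periodic, twice continuously differentiable function of $\phi$. Thus $f=\sum_nf_nC_n$ uniformly on $\mathcal{I}_w$, with $f_n=\mathcal{O}(n^{-2})$. Moreover $|C_t(\mu_k)|\le1$ for $k\ge1$, so that $|y_t|\le d$ by (\ref{eq:moments}). We may therefore multiply the identity for $C_n$ by $f_n$ and sum over $n$. This gives (\ref{eq:tested}) for $f$, with an absolutely convergent series.

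Finally we write out the terms with $t\le2$. A simple graph has no $1$-periodic walks, and its $2$-periodic walks are the $dV$ pairs $(e,\hat e)$. Hence $\tr Y^t(w)$ equals $dV$, $0$ and $dV(1-w)^2$ for $t=0,1,2$. With $2C_1=\mu/\sqrt q$ and $2C_2=(\mu^2-2q)/q$ we get
\begin{equation}
\fl y_0+2y_1C_1+2y_2C_2=d\left(1+\frac{(w-1)^2(\mu^2-2q)}{q^2}\right)
-\frac1V\left(1+\frac\mu w+\frac{\mu^2-2q}{w^2}\right).
\label{eq:low}
\end{equation}
Subtracting (\ref{eq:K}) leaves $2\pi\sqrt{4q-\mu^2}\,(\rho^{smooth}+\frac1V\rho^{corr})$. As $|{\rm d}\phi|=|{\rm d}\mu|/\sqrt{4q-\mu^2}$, equation (\ref{eq:tested}) is (\ref{eq:main}) integrated against $f$. This proves both parts of the theorem. \hfill$\square$

\subsection{Periodic nb-walks ($w=1$)}

At $w=1$ only nb-walks contribute to $\tr Y^t(w)$, and (\ref{eq:smooth}) reduces to the Kesten-McKay density
\begin{equation}
\rho_{KM}(\mu)=\frac{d}{2\pi}\,\frac{\sqrt{4(d-1)-\mu^2}}{d^2-\mu^2}\ .
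\end{equation}
Part (i) is then the trace formula for non-bipartite Ramanujan graphs. Part (ii) shows that the formula remains exact for all other graphs when it is tested on a polynomial, and that only periods up to the degree of the polynomial enter the oscillatory sum.

In particular, one may average over all simple $d$-regular graphs on $V$ vertices with no information about eigenvalues outside $\mathcal{I}_1$. For fixed $d$ and $\ell$, the mean number of cycles of length $\ell$ stays bounded as $V\to\infty$ \cite{Bollobas,Wormald}. Every $t$-periodic nb-walk contains a cycle of length at most $t$, and at most $td^t$ such walks visit a given vertex. So the mean of $\tr Y^t(1)$ is bounded, and the mean of $y_t$ tends to zero for each fixed $t$. By (ii), the moments of the mean density tend to those of $\rho_{KM}$. All these measures are supported in $[-d,d]$, so the mean density converges weakly to $\rho_{KM}$.

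\subsection{Magnetic graphs and multigraphs}

Attach real phases $\theta_e=-\theta_{\hat e}$ to the directed edges. Multiply $A_{o(e),\tau(e)}$ by ${\rm e}^{i\theta_e}$ and $B_{e,e'}$ by ${\rm e}^{i(\theta_e+\theta_{e'})/2}$, and call the resulting matrices $A^{(M)}$ and $B^{(M)}$. The relations (\ref{eq:big}) remain true, with $\mu_k$ the eigenvalues of the Hermitian matrix $A^{(M)}$. Indeed, the phases of an edge and its reverse cancel in the second and third relations, and both sides of the fourth give a periodic walk the same total phase. Hence (\ref{eq:key}) holds as well.

There is now no trivial eigenvalue to remove. We let $\rho$ include all $V$ eigenvalues, and put $y_t=\tr(B^{(M)}-wJ)^t/(Vq^{t/2})$. The sum in (\ref{eq:moments}) then starts at $k=0$ and its last term is absent, as are the terms with $1/V$ in (\ref{eq:K}) and (\ref{eq:low}). The theorem follows with $\rho^{corr}$ omitted, the assumption in (i) being made on all the eigenvalues.

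For a multigraph, let each loop give two distinct directed edges and contribute $2$ to the diagonal of $A$. The proof is unchanged up to and including (\ref{eq:tested}). By (\ref{eq:big}), the values of $\tr Y(w)$ and $\tr Y^2(w)$ used in (\ref{eq:low}) increase by $\tr A$ and by $\tr A^2-dV$. These two numbers, divided by $Vq^{t/2}$, are the amplitudes of two further terms $t=1,2$ in (\ref{eq:osc}).

\section{The Bartholdi identity and unitary evolution}\label{sec:unitary}

The determinant identity was not needed above, but it follows from (\ref{eq:key}). For a square matrix $X$ and small $s$ one has $\det(I-sX)=\exp(-\sum_{t\ge1}s^t\tr X^t/t)$. Since $(d-2)V/2=E-V$, we obtain
\begin{equation}
\fl \det(I-sY(w))=(1-w^2s^2)^{E-V}\prod_{k=0}^{V-1}\left(1-s\mu_k+w(d-w)s^2\right).
\label{eq:bartholdi}
\end{equation}
Both sides are polynomials in $s$, so this holds for all complex $s$ and $w$. It is Bartholdi's identity for regular graphs.

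Following \cite{OGS}, take a complex number $\beta\ne\pm1$ of modulus one and $\mu\ne d\beta$. Set $s=(1-\beta^2)/(\mu-d\beta)$ and $w=\beta/s$, so that $sY(w)$ is their evolution operator $U=sB-\beta J$. The $k$th factor in (\ref{eq:bartholdi}) becomes $s(\mu-\mu_k)$, and therefore
\begin{equation}
\det(I-U)=(1-\beta^2)^E(\mu-d\beta)^{-V}\det(\mu I-A)\ .
\end{equation}
The second, unitary, family of trace formulae in \cite{OGS} is obtained there by logarithmic differentiation of this secular equation. We have nothing to add to that step.

\section{Discussion}\label{sec:discussion}

Tested on Chebyshev polynomials, the trace formula is equation (\ref{eq:moments}). Every proof must therefore establish that equation, and it is here that the simplification lies.

Even in its shortest form \cite{Kempton}, the determinant method reaches (\ref{eq:moments}) in several stages. It introduces two incidence matrices and checks their products. It uses a lemma, proved by a block factorization, to pass between determinants of orders $2E$ and $V$. It computes the inverse and the determinant of $I+swJ$, and clears the resulting denominators. It then reads off the eigenvalues of $Y(w)$ with their algebraic multiplicities, and returns from the eigenvalues to the traces. None of these stages occurs in section \ref{sec:tf}, which works with traces throughout. Apart from $A$, the only matrices whose eigenvalues are used have order two.

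The method of invariant subspaces has to construct the subspaces and prove them independent. It must treat separately the eigenvalues $\pm d$, where the blocks degenerate, and determine the action on the complement. A comparison of traces needs none of this. It does not even require the two pairs of matrices to be equivalent in any sense, and connectedness, bipartiteness and multiplicities play no part in it. The recursions and the counting of tails in the third method are absent as well.

The proof also shows where the smooth part comes from. Of the $2^t$ words in $(B-wJ)^t$, only $J^t$ can tell that there are $dV$ directed edges while the small matrices act on $2V$ dimensions in all. This one word produces the first term of (\ref{eq:K}), which at $w=1$ turns a multiple of the arcsine density into the Kesten-McKay density.

The price is that regularity is used from the start, in the rule $BJB=dB$. The argument does not give Bartholdi's identity for irregular graphs, as the determinant method does. For the trace formula (\ref{eq:main}), which concerns regular graphs only, nothing is lost.

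\section*{References}
\begin{thebibliography}{99}

\bibitem{JMRR} D. Jakobson, S. D. Miller, I. Rivin and Z. Rudnick, \emph{Eigenvalue spacings for regular graphs}, IMA Vol. Math. Appl. {\bf 109}, 317 (1999).

\bibitem{OGS} I. Oren, A. Godel and U. Smilansky, \emph{Trace formulae and spectral statistics for discrete Laplacians on regular graphs (I)}, arXiv:0908.3944 (2009).

\bibitem{Kesten} H. Kesten, \emph{Symmetric random walks on groups}, Trans. Amer. Math. Soc. {\bf 92}, 336--354 (1959).

\bibitem{McKay} B. D. McKay, \emph{The expected eigenvalue distribution of a large regular graph}, Linear Algebra Appl. {\bf 40}, 203--216 (1981).

\bibitem{Ahumada} G. Ahumada, \emph{Fonctions p\'eriodiques et formule des traces de Selberg sur les arbres}, C. R. Acad. Sci. Paris S\'er. I Math. {\bf 305}, 709--712 (1987).

\bibitem{Mnev} P. Mn\"ev, \emph{Discrete path integral approach to the Selberg trace formula for regular graphs}, Commun. Math. Phys. {\bf 274}, 233--241 (2007).

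\bibitem{Ihara} Y. Ihara, \emph{On discrete subgroups of the two by two projective linear group over $p$-adic fields}, J. Math. Soc. Japan {\bf 18}, 219--235 (1966).

\bibitem{Bass} H. Bass, \emph{The Ihara-Selberg zeta function of a tree lattice}, Internat. J. Math. {\bf 3}, 717--797 (1992).

\bibitem{Bartholdi} L. Bartholdi, \emph{Counting paths in graphs}, Enseign. Math. {\bf 45}, 83--131 (1999).

\bibitem{MS} H. Mizuno and I. Sato, \emph{A new proof of Bartholdi's theorem}, J. Algebraic Combin. {\bf 22}, 259--271 (2005).

\bibitem{Kempton} M. Kempton, \emph{Non-backtracking random walks and a weighted Ihara's theorem}, arXiv:1603.05553 (2016).

\bibitem{FM} Y. Furuta and S. Matsuura, \emph{Positive diagonal congruence and weight transformations of Ihara zeta functions}, arXiv:2611.36863 (2026).

\bibitem{Hashimoto} K. Hashimoto, \emph{Zeta functions of finite graphs and representations of $p$-adic groups}, Adv. Stud. Pure Math. {\bf 15}, 211--280 (1989).

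\bibitem{LP} E. Lubetzky and Y. Peres, \emph{Cutoff on all Ramanujan graphs}, Geom. Funct. Anal. {\bf 26}, 1190--1216 (2016).

\bibitem{Halmos} P. R. Halmos, \emph{Two subspaces}, Trans. Amer. Math. Soc. {\bf 144}, 381--389 (1969).

\bibitem{Rangarajan} B. Rangarajan, \emph{A combinatorial proof of Bass's determinant formula for the zeta function of regular graphs}, arXiv:1706.00851 (2017).

\bibitem{GLL} Y. Gong, W. Li and S. Liu, \emph{Discrete trace formulas and holomorphic functional calculus for the adjacency matrix of regular graphs}, arXiv:2406.17505 (2024).

\bibitem{Bollobas} B. Bollob\'as, \emph{A probabilistic proof of an asymptotic formula for the number of labelled regular graphs}, European J. Combin. {\bf 1}, 311--316 (1980).

\bibitem{Wormald} N. C. Wormald, \emph{The asymptotic distribution of short cycles in random regular graphs}, J. Combin. Theory Ser. B {\bf 31}, 168--182 (1981).

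\end{thebibliography}
\end{document}
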